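\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\rmi}{\mathrm i}
\newcommand{\eps}{\varepsilon}
\newcommand{\vt}{\vartheta}
\newcommand{\vp}{\varphi}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\arcosh}{arcosh}

\begin{document}

\title{Sharp uncertainty principles for far field translation\\ and the conditioning of far field splitting}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the conditioning of far field splitting for two sources and the two-dimensional Helmholtz equation. The condition number is $\csc\vt$, where $\vt$ is the angle between the far fields of Fourier degree at most $M$ and the translates, over a distance $r$, of those of degree at most $N$. The uncertainty principle of Griesmaier and Sylvester bounds this number only if $(2M+1)(2N+1)<r$, a condition that every fixed geometry violates at high frequency. We prove that
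\[
\log\csc\vt=\Lambda(M,N,r)+O\bigl(\log(M+N+r+1/r)\bigr)
\]
for all $M,N\ge1$ and $r>0$, with an explicit exponent $\Lambda$ and an absolute implied constant. This gives the exact exponential growth rate of the condition number in the wavenumber for every pair of discs. We also prove a bound of optimal exponential order for well-separated sources, and we find the best constant, up to an absolute factor, in the uncertainty principle for arbitrary sparse far fields.
\end{abstract}

{\small\noindent Mathematics subject classifications (MSC2020): 35R30, (31A15, 33C10, 65N21)}

\section{Introduction}
The cosine of the angle between time-limited and band-limited signals is at most the square root of the time-bandwidth product (see \cite{DS}). Once this product exceeds one the inequality says nothing, although the angle remains positive. For intervals the angle then decays exponentially, at a rate found by Fuchs \cite{Fu} and, in the discrete case, by Slepian \cite{Sl}.

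Griesmaier and Sylvester \cite[theorem 4.6]{GS} proved an analogue of the elementary inequality for the far field translation operator $T_c$. If $\alpha$ and $\beta$ are trigonometric polynomials of degrees $M,N\ge1$ and $r=|c|>2(M+N+1)$, then
\begin{equation}\label{eq:GS}
|\langle\alpha,T_c\beta\rangle|\le\sqrt{\frac{(2M+1)(2N+1)}{r}}\;\|\alpha\|_2\|\beta\|_2 .
\end{equation}
This yields stability of far field splitting when $(2M+1)(2N+1)<r$. For sources in discs of radii $R_1,R_2$ with centers a distance $d$ apart, the parameters at wavenumber $k$ are $M\approx kR_1$, $N\approx kR_2$ and $r=kd$. So \eqref{eq:GS} is void for $k\ge d/(4R_1R_2)$.

We remove both restrictions and prove matching upper and lower bounds. If $\cos\vt$ denotes the best constant in \eqref{eq:GS}, our main result, theorem~\ref{th:main}, is
\begin{equation}\label{eq:intro}
H^{-C}e^{\Lambda(M,N,r)}\le\csc\vt\le H^{C}e^{\Lambda(M,N,r)},\qquad H=M+N+r+1/r .
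\end{equation}
The constant $C$ is absolute, and the exponent $\Lambda$ is an explicit integral, homogeneous of degree one. The discs may be far apart, touching, overlapping or nested. For distant discs $\Lambda$ is asymptotic to $MN/r$, and for touching discs of equal size it is $(2\arcosh2-\sqrt3)M$.

The proof extends the Fourier coefficients of $T_c\beta$ to two entire functions of the index. Lagrange interpolation controls each function, and a residue identity for their product couples the two. The nodes discretize densities that we read off from a quartic curve.

Least squares splitting was introduced in \cite{GHS}. The approach of \cite{GS} was carried over to three dimensions in \cite{GS3} and to far field operators in \cite{GSc}. To our knowledge, the stability estimates in this line of work all need a smallness condition like the one above, and the growth rate beyond it was not known. Several of our tools have precedents. Potentials whose densities are constrained by a lattice go back to Rakhmanov \cite{Ra} and Dragnev and Saff \cite{DSa}; see also \cite{BKMM,Ku}. Shah and Urschel \cite{SU} combined Lagrange interpolation with logarithmic potentials to find the exponential conditioning of square contiguous Fourier submatrices. The simplest relative of our residue identity is the Lerche--Newberger sum rule \cite{Ne}. A related extremal problem, unitary rational approximation of $e^{\rmi rx}$, is studied in \cite{JS}.

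Section~\ref{sec:setting} fixes the setting, and section~\ref{sec:exp} defines $\Lambda$ and the associated potential. The uncertainty principles are proved in section~\ref{sec:UP} and applied to splitting in section~\ref{sec:l2}. Sections~\ref{sec:wave} and~\ref{sec:ex} treat the dependence on wavelength and an example. The appendices construct the potential and the nodes.

\section{Far fields radiated by two sources}\label{sec:setting}
We set $k=1$ until section~\ref{sec:wave}. The far field of a compactly supported source is its Fourier transform restricted to $S^1$. Translating the source acts on the far field by the unitary operator $T_c\alpha(\theta)=e^{\rmi c\cdot\theta}\alpha(\theta)$, where $\theta=(\cos\vp,\sin\vp)$. We denote the Fourier coefficients of $\alpha$ by $\alpha_j$, and for real $N\ge0$ we put
\[
V_N=\operatorname{span}\{e^{\rmi j\vp}: j\in\Z,\ |j|\le N\}\subset L^2(S^1).
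\]
As in \cite[section 3]{GS}, $V_N$ models the non-evanescent far fields radiated from a centered disc of radius about $N$. The angle $\vt=\vt(M,N,r)\in[0,\pi/2]$ is defined by
\[
\cos\vt=\max\{|\langle\alpha,T_c\beta\rangle| : \alpha\in V_M,\ \beta\in V_N,\ \|\alpha\|_2=\|\beta\|_2=1\},\qquad |c|=r .
\]
It is symmetric in $M$ and $N$ and, by rotation, independent of the direction of $c$. For $c=(0,r)$ the Fourier coefficients of $T_c\beta$ are
\begin{equation}\label{eq:u}
u_m=\sum_j\beta_jJ_{m-j}(r),\qquad m\in\Z,
\end{equation}
and therefore
\begin{equation}\label{eq:sin}
\sin^2\vt=\min_{0\ne\beta\in V_N}\ \sum_{|m|>M}|u_m|^2\Big/\sum_{m\in\Z}|u_m|^2 .
\end{equation}
The matrix in \eqref{eq:u} is real, so it suffices to consider real coefficients $\beta_j$.

Throughout, $C$ is a positive absolute constant that may change from line to line, $H$ is as in \eqref{eq:intro}, $H_z=H+|z|$, and $L=2(M+N+r)$.

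\section{An exponent and its potential}\label{sec:exp}
Let $G(\xi)=|\im\arccos\xi|$ for $\xi\in\mathbb C$. This continuous function vanishes exactly on $[-1,1]$, equals $\arcosh|\xi|$ on the rest of $\R$, and satisfies $G(\xi)\le\log(1+2|\xi|)$. Given $M,N,r>0$, put
\[
\kappa_0=\frac12\min_{v>0}\Bigl(v+\frac1v-\frac{r^2v}{(M+Nv)^2}\Bigr)<1 .
\]
For $\max\{0,\kappa_0\}\le\kappa<1$ let $\rho=M\sqrt{1-\kappa^2}$ and
\[
s_\pm(x)=x+\frac{Nx}{\kappa M\pm\sqrt{x^2-\rho^2}},\qquad x>0,
\]
where the root is positive imaginary for $x<\rho$. Define
\[
[a_1,a_2]=\{x>M:|s_-(x)|\le r\},\qquad [b_1,b_2]=\{x\ge\rho:s_+(x)\le r\},
\]
\[
\Lambda_-(\kappa)=\int_0^{a_1}G\Bigl(\frac{s_-(x)}r\Bigr)dx,\qquad
\Lambda_+(\kappa)=\int_0^{b_1}G\Bigl(\frac{s_+(x)}r\Bigr)dx .
\]
The two lemmas of this section are proved in appendix~\ref{app:pot}.

\begin{lemma}\label{lm:kappa}
The sets $[a_1,a_2]$ and $[b_1,b_2]$ are nonempty compact intervals, $a_1<M+N$, $a_2<L$, and
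\begin{equation}\label{eq:sbound}
|s_\pm(x)-x|\le\frac{Nx}{|x-M|}.
\end{equation}
If $b_1\le M$, then $\Lambda_+(\kappa)<\Lambda_-(\kappa)$. There is a smallest $\kappa\in[\max\{0,\kappa_0\},1)$ with $\Lambda_+(\kappa)\le\Lambda_-(\kappa)$. It is positive, and one of the following holds:
\begin{itemize}
\item[\rm(I)] $\kappa=\kappa_0$ and $b_1=b_2>\rho$;
\item[\rm(II)] $\kappa>\kappa_0$, $\Lambda_+(\kappa)=\Lambda_-(\kappa)$ and $b_1>M$.
\end{itemize}
\end{lemma}

From now on $\kappa$ is this smallest value, and we define
\begin{equation}\label{eq:Lambda}
\Lambda=\Lambda(M,N,r):=\Lambda_-(\kappa).
\end{equation}
Then $\Lambda>0$ and $\Lambda(kM,kN,kr)=k\Lambda(M,N,r)$ for $k>0$.

\begin{lemma}\label{lm:U}
There are functions $\omega,\nu\ge0$ on $(0,\infty)$ with $\omega+\nu\le1$, a union $I\subset[0,a_2]$ of at most two intervals, and a real constant $U_0$ such that these and
\begin{equation}\label{eq:U}
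U(z)=U_0+\re\Bigl(z\log\frac{er}{2z}\Bigr)+\int_0^\infty\omega(x)\log|z-x|\,dx+\int_0^\infty\nu(x)\log\Bigl|\frac{z-x}{z+x}\Bigr|\,dx
\end{equation}
have the following properties.
\begin{itemize}
\item[\rm(a)] $\omega=1$ on $(M,a_1)$, $\omega=0$ outside $[M,a_2]$, $\int\omega=N$, and $\nu=0$ outside $I$.
\item[\rm(b)] $U$ is nonincreasing on $[0,\infty)$, $U(0)=\Lambda$, and $U=0$ on $[a_1,a_2]$.
\item[\rm(c)] $U(-x)\ge U(x)$ for $x\ge0$, with equality on $I$.
\item[\rm(d)] $U(x)\le L-x$ and $U(-x)\ge x-L$ for $x\ge L$.
\item[\rm(e)] $|U(z)-U(w)|\le C\log H_z$ if $|\im z|\le1$, $|\im w|\le1$ and $|z-w|\le5$.
\end{itemize}
\end{lemma}

\section{Uncertainty principles for far field translation}\label{sec:UP}
\begin{theorem}[Sharp uncertainty principle for far field translation]\label{th:main}
For all real $M,N\ge1$ and $r>0$,
\[
\bigl|\log\csc\vt(M,N,r)-\Lambda(M,N,r)\bigr|\le C\log(M+N+r+1/r).
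\]
\end{theorem}

Both inequalities follow from one sampling estimate. Its nodes are supplied by the next lemma, which is proved in appendix~\ref{app:nodes}.

\begin{lemma}\label{lm:nodes}
There are sets $S^-,S^+\subset\Z\cap(M,a_2+2)$ with $|S^-|<N\le|S^+|$. Each is a disjoint union of pairs of consecutive integers and contains $\Z\cap(M,a_1-4]$. For $S=S^-$ or $S=S^+$ there is a set $X\subset(\N\cap I)\setminus S$, where $\N=\{1,2,\dots\}$, such that the entire functions
\[
E(z)=e^{U_0}\frac{(r/2)^z}{\Gamma(z)}\prod_{m\in S}(z-m)\prod_{m\in X}\frac{z-m}{z+m},\qquad
Q(z)=e^{2U_0}\prod_{m\in S}(z^2-m^2)
\]
satisfy, for $\im z=1$,
\begin{equation}\label{eq:EQ}
\bigl|\log|E(z)|-U(z)\bigr|+\bigl|\log|Q(z)|-U(z)-U(-z)\bigr|\le C\log H_z .
\end{equation}
\end{lemma}

\begin{lemma}[Sampling estimate]\label{lm:samp}
Let $S=S^-$ or $S=S^+$ and $n=|S|$. Let $p\in[0,L+3]$ be an integer with $p,p+1\notin S$, and put $Z=S\cup(-S)\cup\{p,p+1\}$. Suppose that $\beta\in V_n$ has real Fourier coefficients, define $u_m$ by \eqref{eq:u}, and let
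\[
\eps=\max_{m\in Z}|u_m|e^{-U(|m|)} .
\]
Then $|u_m|\le H_m^C\,\eps\,e^{U(|m|)}$ for every $m\in\Z$.
\end{lemma}

\begin{proof}
Put $P(z)=Q(z)(z-p)(z-p-1)$. Its zero set $Z$ consists of pairs of consecutive integers, so $P>0$ on $\Z\setminus Z$. Define $\mu\ge0$ by
\[
\mu^2=\sum_{m\notin Z}\frac{u_m^2}{P(m)}<\infty .
\]
Let $\Phi$ be $E$ or $P$. It has simple integer zeros and, by the Weierstrass product for $1/\Gamma$, it is a product of linear factors and real exponentials. Comparing factors, and using $\prod_{j\ne0}(1+j^{-2})^{1/2}<4$, we find for $|y|\le1$ and each zero $m$ of $\Phi$ that
\begin{equation}\label{eq:prod}
|\Phi(x)|\le|\Phi(x+\rmi)|,\qquad
\Bigl|\frac{\Phi(x+\rmi y)}{x+\rmi y-m}\Bigr|\le|\Phi(x+\rmi)|,\qquad
|\Phi'(m)|\ge\tfrac14|\Phi(m+\rmi)| .
\end{equation}
For $m\notin Z$ we have $|u_m|\le\mu P(m)^{1/2}$, and for $m\in Z$ we have $|u_m|\le\eps e^{U(|m|)}$. So \eqref{eq:EQ}, \eqref{eq:prod} and lemma~\ref{lm:U}(c),(e) give
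\begin{equation}\label{eq:first}
|u_{\pm m}|\le H_m^C(\mu+\eps)e^{(U(m)+U(-m))/2}\quad(m\in\Z),\qquad
|u_{\pm m}|\le\eps e^{U(m)}\quad(m\in S).
\end{equation}

Next consider the entire functions
\[
F_+(z)=\sum_{|j|\le n}\beta_jJ_{z-j}(r),\qquad F_-(z)=\sum_{|j|\le n}(-1)^j\beta_{-j}J_{z-j}(r).
\]
They satisfy $F_+(m)=u_m$ and $F_-(m)=(-1)^mu_{-m}$. If $\operatorname{dist}(z,\Z)\ge\frac12$, the power series of $J_z$ gives $|J_z(r)|\le e^{r^2/2}|(r/2)^z/\Gamma(z+1)|$. Hence, on the circles $|z|\in\N+\frac12$ and as $|z|\to\infty$,
\begin{equation}\label{eq:growth}
F_\pm(z)=O\Bigl(|z|^n\Bigl|\frac{(r/2)^z}{\Gamma(z+1)}\Bigr|\Bigr),\qquad
\frac{F_\pm(z)}{E(z)}=O(|z|^{-1}),\qquad
\frac{F_+(z)F_-(-z)}{P(z)\sin\pi z}=O(|z|^{-3}).
\end{equation}
The last bound uses $\Gamma(1+z)\Gamma(1-z)=\pi z/\sin\pi z$. The constants in \eqref{eq:growth} depend on the data, but they serve only to discard contour integrals.

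The second bound in \eqref{eq:growth} yields the interpolation formula
\begin{equation}\label{eq:Lag}
F_\pm(z)=\sum_{m:\,E(m)=0}\frac{F_\pm(m)}{E'(m)}\,\frac{E(z)}{z-m}.
\end{equation}
A zero $m$ of $E$ lies in $S$, or in $X\subset I$, or is nonpositive. In the last two cases $U(-m)\le U(m)$, and for $m\le-L$ even $U(-m)\le U(m)-2(|m|-L)$. So in all cases \eqref{eq:first}, \eqref{eq:EQ} and \eqref{eq:prod} imply
\[
\Bigl|\frac{F_\pm(m)}{E'(m)}\Bigr|\le H_m^C(\mu+\eps)\min\{1,e^{L-|m|}\}.
\]
The sum of these bounds is at most $H^C(\mu+\eps)$. By \eqref{eq:Lag} and \eqref{eq:prod},
\[
|F_\pm(x+\rmi y)|\le H_x^C(\mu+\eps)e^{U(x)},\qquad x\in\R,\ |y|\le1 .
\]
Cauchy's estimate and lemma~\ref{lm:U}(e) now show that
\begin{equation}\label{eq:Fbound}
|F_\pm(m)|+|F_\pm'(m)|\le H_m^C(\mu+\eps)e^{U(m)},\qquad m\in\Z .
\end{equation}

It remains to bound $\mu$. The product $\Pi(z)=F_+(z)F_-(-z)$ satisfies $\Pi(m)=(-1)^mu_m^2$. By \eqref{eq:growth}, the residues of $\pi\Pi(z)/(P(z)\sin\pi z)$ sum to zero. The residue at an integer $m\notin Z$ is $u_m^2/P(m)$. Computing those at the points of $Z$, we obtain
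\begin{equation}\label{eq:res}
\mu^2=-\sum_{m\in Z}\frac1{P'(m)}\biggl((-1)^m\Pi'(m)-u_m^2\sum_{l\in Z\setminus\{m\}}\frac1{m-l}\biggr).
\end{equation}
Each term contains a factor $u_m$, since $|\Pi'(m)|\le|u_m|\bigl(|F_+'(m)|+|F_-'(-m)|\bigr)$. By \eqref{eq:Fbound} and lemma~\ref{lm:U}(c), the bracket in \eqref{eq:res} has modulus at most
\[
\eps e^{U(|m|)}\cdot H^C(\mu+\eps)e^{U(-|m|)} .
\]
On the other hand, $|P'(m)|\ge H^{-C}e^{U(m)+U(-m)}$ by \eqref{eq:EQ} and \eqref{eq:prod}. Thus $\mu^2\le H^C\eps(\mu+\eps)$, and so $\mu\le H^C\eps$. The lemma follows from \eqref{eq:Fbound}, applied to $F_+(m)$ if $m\ge0$ and to $F_-(-m)$ if $m<0$.
\end{proof}

\begin{proof}[Proof of theorem~\ref{th:main}]
For the upper bound on $\csc\vt$ take $S=S^+$ and $p=\lceil a_2\rceil+2$. Then $V_N\subset V_n$, and every $m\in Z$ satisfies $M<|m|\le a_2+4$. For such $m$, lemma~\ref{lm:U}(b),(e) gives $U(|m|)\ge-C\log H$. So for any $\beta\in V_N$ with real coefficients we have $\eps\le H^C\max_{|m|>M}|u_m|$. Since $U\le\Lambda$ on $[0,\infty)$, lemma~\ref{lm:samp} yields
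\[
\sum_{|m|\le M}u_m^2\le H^Ce^{2\Lambda}\sum_{|m|>M}u_m^2 .
\]
By \eqref{eq:sin}, $\csc\vt\le H^Ce^\Lambda$.

For the lower bound take $S=S^-$ and $p=0$, which is allowed because $M\ge1$. The $2n$ conditions $u_m=0$ for $|m|\in S$ have a nonzero real solution $(\beta_j)_{|j|\le n}$, and the corresponding $\beta$ lies in $V_N$. Only $m=0$ and $m=1$ contribute to $\eps$, so $\eps\le H^Ce^{-\Lambda}\|\beta\|_2$. If $|m|>M$ and $u_m\ne0$, then $|m|>a_1-4$. For these $m$, lemma~\ref{lm:U}(b),(d),(e) gives $e^{U(|m|)}\le H^C\min\{1,e^{L-|m|}\}$. Lemma~\ref{lm:samp} now shows that
\[
\sum_{|m|>M}u_m^2\le H^C\eps^2\le H^Ce^{-2\Lambda}\|\beta\|_2^2 ,
\]
and hence $\sin\vt\le H^Ce^{-\Lambda}$.
\end{proof}

For very distant sources the error term in theorem~\ref{th:main} can exceed $\Lambda$. Under the separation hypothesis of \eqref{eq:GS} we therefore add an estimate without logarithmic loss. It needs no smallness condition either.

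\begin{theorem}\label{th:far}
Let $M,N\ge1$, $r>2(M+N+1)$ and $K=MN/r$. Then
\[
\tfrac13e^{K/5}\le\csc\vt\le e^{CK}.
\]
\end{theorem}

\begin{proof}
We may assume $N\le M$ and $T_c=e^{\rmi r\cos\vp}$.

\emph{Lower bound.} For an entire periodic $g$ and $\eta>0$, Parseval's identity gives
\[
\operatorname{dist}(g,V_N)^2\le e^{-2N\eta}\bigl(\|g(\cdot+\rmi\eta)\|_2^2+\|g(\cdot-\rmi\eta)\|_2^2\bigr).
\]
Take $g=e^{\lambda\cos\vp}$ with $\lambda=rN/M\le r$. In terms of the modified Bessel function $I_0$,
\[
\|g(\cdot\pm\rmi\eta)\|_2^2=2\pi I_0(2\lambda\cosh\eta),\qquad
\|(T_cg)(\cdot\pm\rmi\eta)\|_2^2=2\pi I_0\Bigl(2\sqrt{\lambda^2+(\lambda^2+r^2)\sinh^2\eta}\Bigr).
\]
Since $I_0'\le I_0$, it follows that
\[
\frac{\operatorname{dist}(g,V_N)}{\|g\|_2}\le\sqrt2\,e^{-N\eta+\lambda(\cosh\eta-1)},\qquad
\frac{\operatorname{dist}(T_cg,V_M)}{\|g\|_2}\le\sqrt2\,e^{-M\eta+(r^2/\lambda)\sinh^2\eta}.
\]
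Choose $\eta=M/r\le\frac12$ in the first estimate and $\eta=N/(2r)\le\frac14$ in the second. Both right hand sides are then at most $\sqrt2e^{-K/5}$. The triangle inequality for angles gives $\sin\vt\le2\sqrt2e^{-K/5}$.

\emph{Upper bound.} If $K\le1/18$, then \eqref{eq:GS} gives $\csc^2\vt\le(1-9K)^{-1}\le e^{18K}$. So assume $K>1/18$, and let $D\ge14$ be an absolute constant to be fixed below. If $N\ge r/D^3$, then $K\ge r/D^6$. Moreover, by \eqref{eq:sbound} and $a_1<r/2$,
\[
\Lambda\le\int_0^{r/2}\log\Bigl(2+\frac r{|x-M|}\Bigr)dx\le Cr ,
\]
so the claim follows from theorem~\ref{th:main}.

Now let $N<r/D^3$ and put
\[
\eta=\frac{DN}r,\qquad\delta=\frac{5(M+N)}{4r}+8\eta\le\frac23,\qquad y=r\delta\eta,\qquad q=r\sinh\eta\tanh\eta .
\]
Then $DK\le y\le11D^2K$ and $2^{-q}\ge e^{-0.09y}$. Choose $\beta\in V_N$ and $\alpha\in V_M$ with $\|\beta\|_2=1$, $\|\alpha\|_2\le1$ and $\|T_c\beta-\alpha\|_2=\sin\vt$. Consider the window
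\[
W(\vp)=(1+e^{w})^{-q},\qquad w=\frac{\delta-\sin\vp}{\sinh\eta}.
\]
For $|\im\vp|\le\eta$ we have $|\im w|\le1$, so $W$ is analytic there and $|W|\le e^{-q\re w}$. On the line $\im\vp=-\eta$ this gives $|We^{\rmi r\cos\vp}|\le e^{-r\delta\tanh\eta}$. Shifting the contour to that line, we get
\[
|\langle WT_c\beta,\alpha\rangle|\le e^{(M+N)\eta-r\delta\tanh\eta}\le e^{-0.19y}.
\]
The same bound holds for $W(-\vp)$. On the real axis $0\le W\le1$, and $W\ge2^{-q}$ where $\sin\vp\ge\delta$. With $A=\int_{|\sin\vp|\ge\delta}|\beta|^2\,d\vp$ we conclude that
\begin{equation}\label{eq:window}
e^{-0.09y}A\le\int_0^{2\pi}\bigl(W(\vp)+W(-\vp)\bigr)|T_c\beta|^2\,d\vp\le2\sin\vt+2e^{-0.19y}.
\end{equation}

We bound $A$ from below by an inequality of Remez type (cf.\ \cite{Er}). Let $\phi=\arcsin\delta<\pi/4$. The function
\[
B(\vp)=\int_{-\phi}^{\phi}\bigl(|\beta(\xi+\vp)|^2+|\beta(\xi-\vp)|^2\bigr)d\xi
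\]
is a polynomial of degree at most $2N$ in $\cos\vp$, and $0\le B\le A$ where $|\cos\vp|\le\cos2\phi$. Chebyshev's bound for the growth of polynomials gives $B(0),B(\pi)\le e^{2NG(1/\cos2\phi)}A\le e^{CN\delta}A$. Since $A+\frac12(B(0)+B(\pi))=1$ and $N\delta=y/D$, we obtain $A\ge\frac12e^{-Cy/D}$, with $C$ independent of $D$. As $y\ge D/18$, for a sufficiently large $D$ inequality \eqref{eq:window} yields $\sin\vt\ge e^{-y}\ge e^{-11D^2K}$.
\end{proof}

For far fields with $w_1$ and $w_2$ nonzero Fourier coefficients in arbitrary positions, \cite[theorem 4.1]{GS} gives the constant $\sqrt{w_1w_2}\,r^{-1/3}$ in place of the one in \eqref{eq:GS}. An elementary argument finds the correct order, which is smaller when one support has many more than $r^{1/3}$ elements.

\begin{theorem}\label{th:sparse}
Let $r=|c|\ge1$ and let $1\le w_1\le w_2$ be integers. Let $\Theta$ be the best constant in $|\langle\alpha,T_c\beta\rangle|\le\Theta\|\alpha\|_2\|\beta\|_2$ for $\alpha$ and $\beta$ with at most $w_1$ and $w_2$ nonzero Fourier coefficients, respectively. Then
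\[
C^{-1}\Theta^2\le\min\biggl\{1,\frac{w_1w_2}{\sqrt{r(r^{1/3}+w_2)}}\biggr\}\le C\Theta^2 .
\]
\end{theorem}

\begin{proof}
Take $c=(0,r)$. We use $|J_n(r)|\le r^{-1/3}$ from \cite{La}, the classical bound $|J_0(r)|\le r^{-1/2}$, and $|r^2-n^2+\frac14|^{1/4}|J_n(r)|<\sqrt{2/\pi}$ for $n\ge1$ from \cite{Kr}. Together they give
\[
J_n(r)^2\le Cr^{-1/2}\bigl(r^{1/3}+\bigl|r-|n|\bigr|\bigr)^{-1/2},\qquad n\in\Z .
\]
The sum over any $w_2$ distinct indices is therefore at most $Cw_2/\sqrt{r(r^{1/3}+w_2)}$. Estimating a $w_1\times w_2$ submatrix of \eqref{eq:u} by its Hilbert--Schmidt norm proves the first inequality.

For the second, let $\lambda^2=\min\{1,(r^{1/3}+w_2)/r\}$, and let $g$ be a smooth bump of unit norm, supported in $|\vp|\le\lambda$, with $\|g'\|_2\le C/\lambda$. Because $\lambda\ge r^{-1/3}$,
\[
\Bigl\|\Bigl(r-\rmi\frac d{d\vp}\Bigr)T_c^*g\Bigr\|_2=\|r(1-\cos\vp)g-\rmi g'\|_2\le Cr\lambda^2 .
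\]
So, up to errors of norm $\frac14$, the Fourier coefficients of $g$ and of $T_c^*g$ are carried by sets of sizes at most $C/\lambda$ and $Cr\lambda^2$. The corresponding submatrix of $T_c$ has norm at least $\frac12$. Cut it into blocks of size at most $w_1\times w_2$. Its squared norm is at most the sum of the squared norms of the blocks, so
\[
C\Theta^2\ge\min\{1,\lambda w_1\}\,\min\{1,w_2/(r\lambda^2)\}.
\]
If $\lambda w_1<1$, then $r\lambda^2=r^{1/3}+w_2$ and the right hand side is $w_1w_2/(r\lambda)$, as required. Otherwise $w_2^2(r^{1/3}+w_2)\ge r$. Then $r^{1/3}\le Cw_2$, and the right hand side is at least $1/C$.
\end{proof}

\section{An $l^2$ corollary of the uncertainty principles}\label{sec:l2}
The following statement replaces \cite[theorem 5.3]{GS}.

\begin{corollary}\label{cor:split}
Let $M,N\ge1$ and $c_1,c_2\in\R^2$ with $r=|c_1-c_2|>0$. For $j=0,1$ and $\gamma^j\in L^2(S^1)$, the equation $\gamma^j=T_{c_1}^*\alpha_1^j+T_{c_2}^*\alpha_2^j$ has a unique least squares solution $(\alpha_1^j,\alpha_2^j)\in V_M\times V_N$, and
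\[
\|\alpha_i^1-\alpha_i^0\|_2\le H^Ce^{\Lambda(M,N,r)}\|\gamma^1-\gamma^0\|_2,\qquad i=1,2 .
\]
The best possible constant is at least $H^{-C}e^{\Lambda(M,N,r)}$. If $r>2(M+N+1)$, it also lies between $\frac13e^{MN/(5r)}$ and $e^{CMN/r}$.
\end{corollary}

\begin{proof}
By the definition of $\vt$ we have $\|T_{c_1}^*\alpha_1+T_{c_2}^*\alpha_2\|_2\ge\sin\vt\,\|\alpha_i\|_2$ on $V_M\times V_N$, with equality for some nonzero pair. The least squares solution decomposes the orthogonal projection of the data onto $T_{c_1}^*V_M+T_{c_2}^*V_N$. So the best constant is $\csc\vt$, and theorems~\ref{th:main} and~\ref{th:far} apply.
\end{proof}

\section{Conditioning and wavelength}\label{sec:wave}
We now restore the wavenumber by taking $M=kR_1$, $N=kR_2$ and $r=kd$. Homogeneity of $\Lambda$ and theorem~\ref{th:main} give the following.

\begin{corollary}
For all $R_1,R_2,d>0$, the condition number of far field splitting satisfies
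\[
\log\csc\vt(kR_1,kR_2,kd)=k\,\Lambda(R_1,R_2,d)+O(\log k)\qquad\text{as }k\to\infty .
\]
\end{corollary}

In particular, $\Lambda$ is symmetric in its first two arguments. The number of significant digits lost in splitting grows linearly in $k$, however far apart the discs are. For distant discs the rate has a simple form.

\begin{lemma}
$\Lambda(M,N,r)=(1+o(1))MN/r$ as $(M+N)/r\to0$.
\end{lemma}

\begin{proof}
Let $\eps=N/r$. For small $(M+N)/r$ we have $\kappa_0<0$, so case (II) holds and $r<s_+(M)=M+N/(2\kappa)$. Hence $\kappa\le\eps$ and $M-\rho\le M\eps^2$. The equation $s_-(a_1)=-r$ gives $\sqrt{a_1^2-\rho^2}-\kappa M\le\eps a_1$, and so $a_1^2-M^2\le3\eps^2a_1^2$. On $(\rho,a_1)$ we have $|s_--x|/r\le CM\eps^2/|x-M|$. This interval therefore contributes $O(M\eps^2)$ to $\Lambda$.

For $x=M\xi<\rho$,
\[
\frac{|s_--x|}r=\frac{\eps\xi}{\sqrt{1-\xi^2}},\qquad
\frac{\im s_-}r=\frac{\eps\xi\sqrt{1-\kappa^2-\xi^2}}{1-\xi^2}.
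\]
Now $G(w)\le C|w-w_0|$ for $w_0\in[-\frac12,\frac12]$, and $G(w)\sim|\im w|$ as $w\to0$. By dominated convergence, $\Lambda/(M\eps)\to\int_0^1\xi(1-\xi^2)^{-1/2}d\xi=1$.
\end{proof}

\section{An analytic example}\label{sec:ex}
Let $M=N$ and $r\le2M$. The minimum that defines $\kappa_0$ is attained at $v=1$, so $\kappa_0=1-r^2/(8M^2)$. For $\kappa=\kappa_0$ we have $b_1=r/2\le M$, so lemma~\ref{lm:kappa} shows that we are in case (I).

We use the functions $s$ and $t=\arccos(s/r)$ of appendix~\ref{app:pot}, along a path from $0$ to $a_1$ in the upper half plane. Solving the quartic \eqref{eq:quartic} with $\sigma=s$ gives
\[
2z-s=\chi_1+\chi_2,\qquad\chi_{1,2}^2=4M^2+\tfrac14r^2e^{\pm2\rmi t},
\]
for suitable continuous determinations of $\chi_1$ and $\chi_2$. At the endpoints $t=\pi/2$ and $t=\pi$. Integration by parts therefore shows that
\[
\Lambda=-\im\int t\,dz=\tfrac12\im\int(\chi_1+\chi_2)\,dt .
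\]
The odd function $\Psi(\chi)=\re\chi+M\log\bigl|\frac{\chi-2M}{\chi+2M}\bigr|$ satisfies $d\Psi(\chi_{1,2})=\mp\im(\chi_{1,2}\,dt)$. At $a_1$ we have $\chi_1=\chi_2$, and at $0$ we have $\chi_1=-\chi_2=\pm\sqrt{4M^2-r^2/4}$. Since $\Lambda>0$,
\[
\Lambda(M,M,r)=2M\arcosh\frac{4M}r-\frac12\sqrt{16M^2-r^2}.
\]
For touching discs of radius $R$ the condition number is thus $e^{(2\arcosh2-\sqrt3)kR}\approx e^{0.902kR}$, up to a power of $k$. About $2.46$ decimal digits are lost for each wavelength in the radius.

\section*{Conclusions}
For two sources in the plane we have found the condition number of far field splitting up to a polynomial factor, uniformly in the sizes of the sources and their distance.
\begin{itemize}
\item Splitting in the non-evanescent subspaces is always uniquely solvable. Its condition number grows exponentially in the wavenumber, at the rate \eqref{eq:Lambda}.
\item We have not determined the polynomial factor. In particular, for well-separated sources with $1\ll MN/r=O(\log r)$, our results give the order of $\log\csc\vt$ but not its leading constant. The exact rate for three or more sources, or with missing data, is not treated here.
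\end{itemize}

\appendix
\section*{Appendix}
\section{Construction of the potential}\label{app:pot}
\begin{proof}[Proof of lemma~\ref{lm:kappa}]
Write $\zeta=\sqrt{x^2-\rho^2}$. Then $(\kappa M+\zeta)(\kappa M-\zeta)=M^2-x^2$ and $|\kappa M\pm\zeta|\le M+x$, which gives \eqref{eq:sbound}. On $(0,\rho)$ we have $s_+=\overline{s_-}$ and $\im s_->0$. On $(\rho,M)$ we have $s_->s_+>0$ and $s_-'>0$. On $(M,\infty)$,
\[
s_-(x)=x-\frac N{\sqrt{1-\rho^2/x^2}-\kappa M/x}<s_+(x).
\]
There $s_-$ has positive derivative and takes all real values, so $[a_1,a_2]$ is an interval. From \eqref{eq:sbound} we get $a_1<M+N$ and
\begin{equation}\label{eq:farL}
s_+(x)>s_-(x)\ge2r\qquad\text{for }x\ge L .
\end{equation}

The substitution $v=M/(\kappa M\pm\zeta)$ joins $s_+$ on $[\rho,\infty)$, where $0<v\le1/\kappa$, and $s_-$ on $[\rho,M)$, where $v\ge1/\kappa$, into the single function
\[
h(v)=\frac{M+Nv}v\sqrt{1-2\kappa v+v^2},\qquad v>0 .
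\]
Here $x=M\sqrt{1-2\kappa v+v^2}/v$, and for $\kappa=0$ the second piece is absent. The function $h$ tends to infinity at both ends, and $h'$ has the sign of $Nv^2(v-\kappa)-M(1-\kappa v)$. So $h$ has exactly one critical point, a minimum, and it lies in $(\kappa,1/\kappa)$. By the definition of $\kappa_0$, $\min h\le r$, with equality exactly when $\kappa=\kappa_0$. It follows that $s_+$ first decreases and then increases on $(\rho,\infty)$, that $[b_1,b_2]$ is a nonempty interval, and that $b_1=b_2>\rho$ if $\kappa=\kappa_0$. It also follows that $b_1$, like $a_1$, depends continuously on $\kappa$. By \eqref{eq:sbound} and dominated convergence, $\Lambda_\pm$ are continuous.

If $b_1\le M$, then $\Lambda_+<\Lambda_-$, because $G(s_+/r)\le G(s_-/r)$ on $(0,M)$ and $G(s_-/r)>0$ on $(M,a_1)$. This happens for $\kappa$ near $1$, since $s_+(\rho)=\rho(1+N/(\kappa M))\to0$. So the smallest $\kappa$ exists. If $\kappa=0$ is admissible, then for this value $s_+>|s_-|\ge r$ on $(M,a_1]$, and hence $\Lambda_+(0)>\Lambda_-(0)$. Thus the smallest $\kappa$ is positive. If it exceeds $\kappa_0$, then $\Lambda_+(\kappa)=\Lambda_-(\kappa)$ by continuity, and therefore $b_1>M$.
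\end{proof}

\begin{proof}[Proof of lemma~\ref{lm:U}]
For $\im z>0$ let $\zeta(z)$ be the branch of $\sqrt{z^2-\rho^2}$ with $\zeta\sim z$ at infinity, and put
\[
s(z)=z+\frac{Nz}{\kappa M-\zeta(z)} .
\]
This function is holomorphic, with boundary values $s(x)=s_-(x)$ and $s(-x)=-\overline{s_+(x)}$ for $x>0$.

We first show that $s$ omits $(-\infty,-r]\cup[r,\infty)$. If $\zeta^2=z^2-\rho^2$ and $z+Nz/(\kappa M-\zeta)=\sigma$, then
\begin{equation}\label{eq:quartic}
(z-\sigma)^2(z^2-\rho^2)-\bigl(Nz+\kappa M(z-\sigma)\bigr)^2=0 .
\end{equation}
For $\sigma>r$ there are four real pairs $(z,\zeta)$ of this kind. Two come from $h(v)=\sigma$. One has $z=x>M$ with $s_-(x)=\sigma$, and one has $z=-x<-M$ with $s_-(x)=-\sigma$. Since $z$ and $\sigma$ determine $\zeta$, they give four distinct real roots of the monic quartic \eqref{eq:quartic}. So this quartic has only real roots. The same holds for $\sigma=r$ by continuity, and for $\sigma\le-r$ by the symmetry $(z,\sigma)\mapsto(-z,-\sigma)$. This proves the claim.

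Consequently $t(z)=\arccos(s(z)/r)$ is holomorphic for $\im z>0$, with $0<\re t<\pi$. It extends continuously to $\R\setminus\{M\}$ and has a logarithmic singularity at $M$. Define
\[
U(z)=\Lambda+\im\int_0^zt(w)\,dw\quad(\im z\ge0),\qquad U(\bar z)=U(z).
\]
In the upper half plane $\partial_xU=\im t$ and $\partial_yU=\re t$. The signs of $\im t$ and $\im s$ are opposite. Just above a noncritical real point $x\ne M$ with $|x|>\rho$, the sign of $\im s$ is that of $s'(x)$. Writing $G_\pm=G(s_\pm/r)$, we obtain for $x>0$
\begin{equation}\label{eq:Uprime}
\frac d{dx}U(x)=-G_-(x),\qquad
\frac d{dx}U(-x)=\begin{cases}-G_+(x),&x<b_1,\\ \phantom{-}G_+(x),&x>b_1.\end{cases}
\end{equation}
This proves (b), and it shows that $U(-x)\ge\Lambda_--\Lambda_+\ge0$ for $x\ge0$. With \eqref{eq:farL} and $G(2)>1$ it also proves (d).

For (c), let $\Delta(x)=U(-x)-U(x)$. We already know that $\Delta=0$ on $[0,\rho]$ and $\Delta\ge0$ on $[a_1,\infty)$. On $(M,a_1)$,
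\[
|s_-|-s_+=2x\Bigl(\frac{\kappa MN}{x^2-M^2}-1\Bigr).
\]
Put $x_*=\min\{a_1,\sqrt{M^2+\kappa MN}\}$. On $(\rho,x_*)$ we have $|s_-|\ge s_+>0$, so $\Delta'\ge0$ by \eqref{eq:Uprime}. On $(x_*,a_1)$ we have $s_+>|s_-|>r$. This interval therefore avoids $b_1$, and $\Delta$ is monotone on it, with nonnegative values at both ends. Thus $\Delta\ge0$ on $[0,\infty)$.

In case (I) set $I=[0,\rho]$, and in case (II) set $I=[0,\rho]\cup[b_1,b_2]$. In case (II) we have $U(-x)=0$ on $[b_1,b_2]$, so $\Delta\ge0$ forces $b_1\ge a_1$. Also $s_-<s_+$ on $(M,\infty)$ forces $b_2\le a_2$. Hence $U(x)=U(-x)=0$ on $[b_1,b_2]$, which completes (c). Note that in both cases $s_+\ge r$ on $(\rho,a_1)$.

For $x>0$ define
\[
\nu(x)=\frac1\pi\re\arccos\frac{s_+(x)}r,\qquad
\omega(x)=\frac1\pi\re\arccos\frac{s_-(x)}r-\nu(x).
\]
Then $\re t(x)=\pi(\omega+\nu)(x)$ and $\re t(-x)=\pi(1-\nu(x))$. On $\R$ the function $\re\arccos$ is nonincreasing, equal to $\pi$ on $(-\infty,-1]$, and zero on $[1,\infty)$. The properties of $s_\pm$ established above now give $\omega,\nu\ge0$, $\omega+\nu\le1$, and all of (a) except for the value of $\int\omega$.

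Finally, we claim that
\begin{equation}\label{eq:t}
t(z)=-\rmi\log\frac{2z}r+\rmi\int_0^\infty\Bigl(\frac{\omega(x)+\nu(x)}{z-x}-\frac{\nu(x)}{z+x}\Bigr)dx .
\end{equation}
The real parts of both sides are bounded harmonic functions with the same boundary values almost everywhere. So the two sides differ by a constant. As $z\to\rmi\infty$ we have $s=z-N+O(z^{-1})$, and hence $t=-\rmi\log(2z/r)+\rmi N/z+O(z^{-2})$. The constant is therefore zero, and $\int\omega=N$. Integrating \eqref{eq:t} gives \eqref{eq:U}. Equation \eqref{eq:t} also shows that $|t(x+\rmi)|\le C\log H_x$. Together with $|\partial_yU|\le\pi$, this proves (e).
\end{proof}

\section{Construction of the nodes}\label{app:nodes}
\begin{proof}[Proof of lemma~\ref{lm:nodes}]
Let $M_0=\lfloor M\rfloor$ and $\Omega_j=\frac12\int_0^{M_0+2j}\omega$. Then $\Omega_0=0$ and $0\le\Omega_j-\Omega_{j-1}\le1$. Let $S^+$ be the union of the pairs $\{M_0+2j-1,M_0+2j\}$, $j\ge1$, for which $\lceil\Omega_j\rceil>\lceil\Omega_{j-1}\rceil$. Let $S^-$ be $S^+$ without its last pair. By lemma~\ref{lm:U}(a), $|S^+|=2\lceil N/2\rceil$ and $S^+\subset(M,a_2+2)$, and $\lceil\Omega_j\rceil=j$ whenever $M_0+2j\le a_1$. This gives the stated properties of $S^\pm$. For either choice of $S$,
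\begin{equation}\label{eq:discS}
\Bigl|\#(S\cap[0,x])-\int_0^x\omega\Bigr|\le C,\qquad x\ge0 .
\end{equation}

Put $Y=(\N\cap I)\setminus S$. We know that $\nu\le1-\omega$, that $\nu=0$ outside $I$, and that $I$ has at most two components. So \eqref{eq:discS} implies $\int_J\nu\le\#(Y\cap J)+C$ for every bounded interval $J\subset[0,\infty)$. Go through the points $m\in Y$ in increasing order, and put $m$ into $X$ if $\#(X\cap[0,m))+1\le\int_0^m\nu$. Then $\#(X\cap[0,x])\le\int_0^x\nu$ for all $x$. If $m$ is the last rejected point up to $x$, or $m=0$ if there is none, then also
\[
\#(X\cap[0,x])\ge\int_0^m\nu-1+\#(Y\cap(m,x])\ge\int_0^x\nu-C .
\]
So \eqref{eq:discS} holds with $X,\nu$ in place of $S,\omega$.

Let $\delta(x)$ be either of these two bounded differences. It is constant for $x\ge L+2$. For $|\im w|=1$, integration by parts gives
\[
\Bigl|\int\log|w-x|\,d\delta(x)\Bigr|\le C\log H_w+C\int_0^{L+2}\frac{dx}{|w-x|}\le C\log H_w .
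\]
We apply this with $w=\pm z$. Stirling's formula, together with the reflection formula when $\re z<0$, gives
\[
\log\Bigl|\frac{(r/2)^z}{\Gamma(z)}\Bigr|=\re\Bigl(z\log\frac{er}{2z}\Bigr)+O(\log H_z),\qquad\im z=1 .
\]
Comparison with \eqref{eq:U} proves the estimate for $E$ in \eqref{eq:EQ}. The estimate for $Q$ follows in the same way from
\[
U(z)+U(-z)=2U_0+\pi|\im z|+\int_0^\infty\omega(x)\log|z^2-x^2|\,dx .\qedhere
\]
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{BKMM} J.~Baik, T.~Kriecherbauer, K.~T.-R. McLaughlin, and P.~D. Miller, \emph{Discrete Orthogonal Polynomials}, Ann. of Math. Stud. 164, Princeton University Press, 2007.
\bibitem{DS} D.~L. Donoho and P.~B. Stark, Uncertainty principles and signal recovery, \emph{SIAM J. Appl. Math.} 49 (1989), 906--931.
\bibitem{DSa} P.~D. Dragnev and E.~B. Saff, Constrained energy problems with applications to orthogonal polynomials of a discrete variable, \emph{J. Anal. Math.} 72 (1997), 223--259.
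\bibitem{Er} T.~Erd\'elyi, Remez-type inequalities on the size of generalized polynomials, \emph{J. London Math. Soc.} (2) 45 (1992), 255--264.
\bibitem{Fu} W.~H.~J. Fuchs, On the eigenvalues of an integral equation arising in the theory of band-limited signals, \emph{J. Math. Anal. Appl.} 9 (1964), 317--330.
\bibitem{GHS} R.~Griesmaier, M.~Hanke, and J.~Sylvester, Far field splitting for the Helmholtz equation, \emph{SIAM J. Numer. Anal.} 52 (2014), 343--362.
\bibitem{GSc} R.~Griesmaier and L.~Sch\"atzle, Far field operator splitting and completion in inverse medium scattering, \emph{Inverse Problems} 40 (2024), 115010.
\bibitem{GS} R.~Griesmaier and J.~Sylvester, Uncertainty principles for inverse source problems, far field splitting and data completion, \emph{SIAM J. Appl. Math.} 77 (2017), 154--180. Numbering as in arXiv:1607.05678.
\bibitem{GS3} R.~Griesmaier and J.~Sylvester, Uncertainty principles for three-dimensional inverse source problems, \emph{SIAM J. Appl. Math.} 77 (2017), 2066--2092.
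\bibitem{JS} T.~Jawecki and P.~Singh, Unitary rational best approximations to the exponential function, arXiv:2312.13809.
\bibitem{Kr} I.~Krasikov, Some asymptotics for the Bessel functions with an explicit error term, arXiv:1107.2007.
\bibitem{Ku} A.~B.~J. Kuijlaars, Extremal polynomials on the $n$-grid, arXiv:2301.01591.
\bibitem{La} L.~J. Landau, Bessel functions: monotonicity and bounds, \emph{J. London Math. Soc.} (2) 61 (2000), 197--215.
\bibitem{Ne} B.~S. Newberger, New sum rule for products of Bessel functions with application to plasma physics, \emph{J. Math. Phys.} 23 (1982), 1278--1281.
\bibitem{Ra} E.~A. Rakhmanov, Equilibrium measure and the distribution of zeros of the extremal polynomials of a discrete variable, \emph{Sb. Math.} 187 (1996), 1213--1228.
\bibitem{SU} R.~Shah and J.~Urschel, On the exponential rate of the condition number of Fourier submatrices and Vandermonde matrices, arXiv:2604.15135.
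\bibitem{Sl} D.~Slepian, Prolate spheroidal wave functions, Fourier analysis, and uncertainty V: The discrete case, \emph{Bell System Tech. J.} 57 (1978), 1371--1430.
\end{thebibliography}

\end{document}
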